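\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\lev}{\partial_u\partial_{\bar u}}
\DeclareMathOperator{\dist}{dist}

\title{RC-positivity and pseudoeffectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=5pt
\maketitle

\begin{abstract}
We prove that a holomorphic vector bundle $E$ over a compact complex manifold of dimension at least three admits an RC-positive Hermitian metric if and only if the line bundle $O_{\PP(E)}(1)$ is not pseudoeffective. The metric is built from a Finsler metric, by inserting locally defined Hermitian metrics along many thin tubes.

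It follows that weak RC-positivity implies RC-positivity in these dimensions, which answers a question of Yang there. It also follows that the tangent bundle of a compact Ricci-flat K\"ahler manifold of any dimension is RC-positive exactly when the fundamental group is finite.
\end{abstract}

\section{Introduction}

Yang introduced RC-positivity in \cite{Y18}, in the course of proving Yau's conjecture on K\"ahler manifolds of positive holomorphic sectional curvature. A Hermitian metric $H$ on a holomorphic vector bundle $E$ is RC-positive if the $(1,1)$-form $\langle R^Hv,v\rangle_H$ has a positive eigenvalue for every nonzero $v\in E$. The bundle is RC-positive if it has such a metric. The direction of positivity may depend on $v$, so the condition is not convex, and existence theorems are scarce in rank greater than one.

Chou and Wu \cite{CW} recently showed that the tangent bundle of a compact complex surface with a nonflat Ricci-flat K\"ahler metric is RC-positive. Their argument uses the anti-self-dual Weyl curvature, and so is confined to real dimension four. We determine all RC-positive bundles in every other dimension, and deduce the full extension of their theorem.

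Let $\PP(E)$ be the bundle of lines in $E$. Following \cite{Y18}, a bundle $E$ of rank $r$ is \emph{weakly RC-positive} if $O_{\PP(E^*)}(1)$ has a metric whose curvature has at least $r$ positive eigenvalues at every point. All manifolds below are connected.

\begin{theorem}\label{main}
Let $E$ be a holomorphic vector bundle over a compact complex manifold $X$ of dimension $n\neq2$. The following are equivalent.
\begin{enumerate}
\item[(1)] $E$ is RC-positive.
\item[(2)] $E$ is weakly RC-positive.
\item[(3)] $O_{\PP(E)}(1)$ is not pseudoeffective.
\end{enumerate}
If $X$ is projective, they are also equivalent to:
\begin{enumerate}
\item[(4)] For every line bundle $L$ on $X$, $H^0(X,S^kE^*\otimes L)=0$ for all large $k$.
\end{enumerate}
\end{theorem}

The main point is (3)$\Rightarrow$(1) for $n\ge3$. No K\"ahler, stability or curvature hypothesis is made.

The implication (2)$\Rightarrow$(1) answers \cite[Question 7.11]{Y18} affirmatively for $n\ge 3$; see also \cite[Conjecture 4.9]{Y20}. The definition of weak RC-positivity in \cite{CW,W26} also requires positivity along the fibers of $\PP(E^*)$. That condition lies between (1) and (2), so it is covered as well. The implication (4)$\Rightarrow$(1) is a converse to Yang's vanishing theorem \cite[Theorem 4.5]{Y18}.

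Theorem \ref{main} was known for line bundles \cite{Y19}, and for curves it follows from \cite{U,CF}. In higher rank and dimension, the closest result we know is due to Wu \cite{W26}: over a compact K\"ahler manifold, a \emph{uniformly} weakly RC-positive bundle has a metric of positive mean curvature, and hence is RC-positive. Two related statements are false: ample bundles need not be Griffiths positive \cite{DX}, and $q$-ample line bundles need not be $q$-positive \cite{O}.

For tangent bundles we obtain the following.

\begin{theorem}\label{CY}
Let $X$ be a compact Ricci-flat K\"ahler manifold of any positive dimension. Then $T^{1,0}X$ is RC-positive if and only if $\pi_1(X)$ is finite.
\end{theorem}

In particular, every simply connected Calabi--Yau or compact hyperk\"ahler manifold has RC-positive tangent bundle, whether or not it is projective. For surfaces, finiteness of $\pi_1(X)$ is equivalent to nonflatness, and Theorem \ref{CY} is the theorem of \cite{CW}, which we quote for that case. In higher dimensions nonflatness is not enough, as the product of a K3 surface and an elliptic curve shows. Qing, Sun and Zhou \cite{QSZ} treated the Fermat quartic surface by the Gauss equation, an argument which also applies to other projective hypersurfaces. For projective Calabi--Yau and hyperk\"ahler manifolds, condition (3) is due to H\"oring and Peternell \cite{HP}. We give a short proof that does not need projectivity.

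Pseudoeffectivity behaves well under maps, and this has a consequence that is not visible from the definition of RC-positivity.

\begin{corollary}\label{pull}
Let $f:Y\to X$ be a surjective holomorphic map of compact complex manifolds with $\dim Y\ne2$, and let $E$ be a holomorphic vector bundle over $X$. Then $f^*E$ is RC-positive if and only if $O_{\PP(E)}(1)$ is not pseudoeffective. If also $\dim X\neq2$, this holds if and only if $E$ is RC-positive.
\end{corollary}

We do not know whether Theorem \ref{main} holds for all bundles on surfaces. There we only obtain (1)$\Rightarrow$(2)$\Rightarrow$(3), and that (3) is equivalent to RC-positivity of the pullback of $E$ to $X\times\PP^1$. The assumption $n\ge3$ enters once, in Step 2 of Proposition \ref{tubes}. A thin tube around a curve must have a complex tangent direction transverse to the curve.

Let us describe the proof of (3)$\Rightarrow$(1). Yang's theorem on line bundles gives a Finsler metric $F$ on $E$, not necessarily convex, with the required curvature property. We approximate $F$ by a minimum of finitely many local Hermitian metrics. We then take a global Hermitian metric and keep track of its \emph{values} at the points where it fails to be RC-positive. Two operations push these values upward. One inserts a local metric along a dense array of thin tubes (Proposition \ref{tubes}). The other sends different vectors of a fiber along different lines through a point (Lemma \ref{hub}). Together they raise the bad values by a definite factor, while leaving the metric unchanged on a fixed ball. Once the bad values are large enough compared with the metric on that ball, they can be removed altogether.

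Some of the tools are classical. The use of rapid oscillations is inspired by convex integration \cite{G}. Moving critical points and composing with a steep exponential is familiar from the construction of subharmonic exhaustions, cf.\ \cite{GW}. The scalar model for passing from a minimum of local solutions to a smooth one is \cite{DF}.

\section{Preliminaries}

\subsection{RC-positivity and pseudoeffectivity}

Throughout, $X$ is a compact complex manifold of dimension $n$ and $E\to X$ has rank $r$. A \emph{metric} is a smooth Hermitian metric. We fix metrics $\omega$ on $X$ and $H_0$ on $E$. For a Hermitian form $h$ we write $h[v]=h(v,v)$. Inequalities between forms, or between a form and a function on $E\setminus0$, are meant on all nonzero vectors.

Put $R^H(u,v)=\langle R^H(u,\bar u)v,v\rangle_H$. In local holomorphic coordinates and frames,
\begin{equation}\label{curv}
R^H(u,v)=-(\lev H)[v]+H[H^{-1}(\partial_uH)v]\ \ge\ -(\lev H)[v].
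\end{equation}
For a real function $f$,
\begin{equation}\label{conf}
R^{e^{-f}H}(u,v)=e^{-f}\big(R^H(u,v)+(\lev f)\,H[v]\big).
\end{equation}
Estimates on a compact set are always made in a fixed finite set of such charts.

The line bundle $O_{\PP(E)}(1)$ is pseudoeffective if and only if there is a plurisubharmonic function $\psi\not\equiv-\infty$ on $E\setminus0$ with
\begin{equation}\label{psh}
\psi(\lambda v)=\psi(v)+\log|\lambda|^2,\qquad\lambda\in\C^*.
\end{equation}

Our first lemma uses Morse theory as in the Andreotti--Frankel proof of the Lefschetz theorem. In the projective case it also follows from \cite[Theorem 4.5]{Y18}.

\begin{lemma}\label{morse}
If $E$ is weakly RC-positive, then $O_{\PP(E)}(1)$ is not pseudoeffective.
\end{lemma}

\begin{proof}
There is a smooth $G>0$ on $E^*\setminus0$ with $G(\lambda\xi)=|\lambda|^2G(\xi)$ such that $\theta^*=\ddb\log G$ has at least $r$ positive eigenvalues everywhere on $\PP(E^*)$. Let $\theta=\ddb\log H_0$ on $\PP(E)$. Let $a,b$ be the two projections of $Y=\PP(E)\times_X\PP(E^*)$. On $Y^\circ=\{\xi(v)\ne0\}\subset Y$ put
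\[
\Psi_0=\log H_0[v]+\log G(\xi)-\log|\xi(v)|^2.
\]
This is an exhaustion with Levi form $a^*\theta+b^*\theta^*$. The map $a:Y^\circ\to\PP(E)$ is a bundle with fiber $\C^{r-1}$, hence a homotopy equivalence. The set $K$ of critical points of $\Psi_0$ along the fibers of $a$ is compact, since the fiber derivative blows up at $Y\setminus Y^\circ$. Put $m=\min\Psi_0$ and $\ell=\max_K\Psi_0-m+2$.

Near any point of $Y$, the form $b^*\theta^*$ is semipositive on a smooth subbundle of rank $2r-1$, with kernel there the tangent space to the fiber of $b$. The form $a^*\theta$ is positive on this kernel. Fix a Hermitian form $\omega'$ on $\PP(E)$. By compactness we can choose $\varepsilon\in(0,1)$, and then $\varepsilon'>0$, so that $b^*\theta^*+a^*(\varepsilon\theta-\varepsilon'\omega')$ has at least $2r-1$ positive eigenvalues everywhere.

Suppose $O_{\PP(E)}(1)$ is pseudoeffective. Demailly's regularization theorem \cite{D} gives a function $\varphi_0$ on $\PP(E)$, smooth off a proper analytic set and tending to $-\infty$ along it, with $\theta+\ddb\varphi_0\ge-\varepsilon'\omega'$. Normalize $\max\varphi_0=0$. A regularized maximum of $(1-\varepsilon)\varphi_0$ and a very negative constant is a smooth function $\varphi$ with
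\[
\max\varphi=0,\qquad \theta+\ddb\varphi\ge\varepsilon\theta-\varepsilon'\omega'\quad\text{on }\{\varphi\ge-\ell\}.
\]
The critical points of $\Psi=\Psi_0+\varphi\circ a$ lie in $K$. Those with $\Psi\ge m-1$ have $\varphi\circ a>-\ell$, so the Levi form of $\Psi$ has at least $2r-1$ positive eigenvalues near them.

Perturb $\Psi$ slightly to a Morse function, and take a regular value $m'$ close to $m-\frac12$. The critical points above $m'$ have index at most
\[
2(n+2r-2)-(2r-1)<2N,\qquad N=\dim\PP(E)=n+r-1.
\]
Hence $a$ maps $H_{2N}(\{\Psi\le m'\})$ onto $H_{2N}(\PP(E))\neq0$. But $\{\Psi\le m'\}$ misses the fiber of $a$ over a maximum point of $\varphi$. This is a contradiction.
\end{proof}

The next lemma plays the role of the conformal perturbation lemma of \cite{CW}.

\begin{lemma}\label{holonomy}
Let $h$ be a metric on $E$ with $\sqrt{-1}\Lambda_\omega R^h\ge0$. Suppose every nonzero vector of $E$ can be carried by parallel transport to a vector $v$ with $\langle R^hv,v\rangle_h\ne0$. Then $O_{\PP(E)}(1)$ is not pseudoeffective.
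\end{lemma}

\begin{proof}
Suppose $\psi$ is as in \eqref{psh}. Normalize $\varphi=\psi-\log h$ to have maximum $0$ on $\PP(E)$, and let $Z$ be the closed set where the maximum is attained. Put $\theta=\ddb\log h$. On the horizontal lift of $u$ at $[v]$, the form $\theta$ takes the value $-R^h(u,v)/h[v]$. Let $\Delta f$ be the $\omega$-trace of $\ddb f$ on the horizontal space.

If $f$ is smooth and $\varphi+f$ has a finite local maximum at a point, then $\ddb f\le\theta$ there, so $\Delta f\le0$ there. Taking $f=0$ shows that $\langle R^hv,v\rangle_h\le0$ for $[v]\in Z$. This form has nonnegative trace, so it vanishes. It remains to show that $Z$ is invariant under parallel transport.

Let $q\in Z$, and let $\rho$ be smooth near $q$, with $\rho(q)=0$ and $\rho\le0$ on $Z$. Suppose $d\rho(q)$ is nonzero on the horizontal space. After subtracting the squared distance to $q$, we may assume $\rho<0$ on $Z\setminus\{q\}$. For large $A$, the function $f=e^{A\rho}-1$ has $\Delta f>0$ on a small closed ball around $q$. For small $\varepsilon>0$, the function $\varphi+\varepsilon f$ is negative on the boundary of the ball and zero at $q$. It therefore has an interior maximum, which is impossible.

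Thus every exterior normal to $Z$ annihilates the horizontal vectors. By Bony's theorem \cite{Bo}, a closed set is invariant under the flow of any smooth vector field annihilated by all its exterior normals. So $Z$ is invariant under parallel transport.
\end{proof}

Call a smooth function $F>0$ on $E\setminus0$ an \emph{RC-positive Finsler metric} if $F(\lambda v)=|\lambda|^2F(v)$ and $\ddb\log F$ has a negative eigenvalue at every point. No convexity is required. Yang \cite[Theorem 1.5]{Y19} proved that a line bundle over a compact complex manifold is RC-positive if and only if its dual is not pseudoeffective. Applied to $O_{\PP(E)}(-1)$, this says that such an $F$ exists if and only if $O_{\PP(E)}(1)$ is not pseudoeffective.

\begin{definition}
A \emph{patch} $(\Omega,p,g)$ consists of an open set $\Omega\subset X$, a holomorphic submersion $p$ from a neighborhood of $\overline\Omega$ to a manifold of dimension $n-1$, and a metric $g$ on $E$ over a neighborhood of $\overline\Omega$. We call $g$ \emph{$p$-positive} at $x$ if $R^g(u,v)>0$ for all nonzero $u\in\ker dp_x$ and $v\in E_x$.
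\end{definition}

\begin{lemma}\label{local}
Let $F$ be an RC-positive Finsler metric. There are $\delta\in(0,\frac16)$ and finitely many patches $(\Omega_j,p_j,g_j)$ such that:
\begin{enumerate}
\item[(i)] $g_j$ is $p_j$-positive and $g_j>F/2$ on $\overline\Omega_j$, and $g_j>F$ on $\partial\Omega_j$;
\item[(ii)] for every $x\in X$ and every nonzero $v\in E_x$, there is $j$ with $x\in\Omega_j$ and $g_j[v]<(1-3\delta)F(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a nonzero $v_0\in E_{x_0}$. Take coordinates $z=(z_1,z')$ centered at $x_0$ and a frame with $e_1(x_0)=v_0$. Put $f(z,y)=\log F(e_1+\sum_{\alpha\ge2}y_\alpha e_\alpha)$. The Levi form of $f$ at $0$ is negative on an open set of directions, so on one with nonzero $z$-component.

After a linear change of $z$, and replacing $e_1$ by $e_1+z_1\sum c_\alpha e_\alpha$, we have $f_{z_1\bar z_1}(0)<0$. Adding constant multiples of $e_1$ to the other $e_\alpha$ makes $f_y(0)=0$. Multiplying $e_1$ by a holomorphic unit makes $f$, $f_z$ and $f_{z_1z_1}$ vanish at $0$. Taylor's formula now gives $a,C>0$ with
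\[
e^{f(z,y)}\le1-2a|z_1|^2+C(|z'|^2+|y|^2)
\]
for small $(z,y)$. Since $e^f=O(1+|y|^2)$, this holds for small $z$ and all $y$ after enlarging $C$.

On a small ball $\Omega$ around $x_0$, put $p=z'$ and
\[
g[v]=\big(1-a|z_1|^2+(C+1)|z'|^2\big)|v_1|^2+(C+2-|z_1|^2)\sum_{\alpha\ge2}|v_\alpha|^2.
\]
By \eqref{curv}, $g$ is $p$-positive. Also $g\ge F$ on $\overline\Omega$, $g>F$ on $\partial\Omega$, and $g[v_0]=F(v_0)$. Multiplying $g$ by a constant slightly less than $1$ gives (i) and $g[v_0]<F(v_0)$. Compactness of $\PP(E)$ gives a finite family satisfying (ii).
\end{proof}

\subsection{Modifying a metric along thin tubes}

Let $\cH\to X$ be the bundle of positive definite Hermitian forms on the fibers of $E$. An \emph{upper set} is an open set $\cS\subset\cH$ such that $h\in\cS$ and $h'\ge h$ imply $h'\in\cS$.

A point $x$ is \emph{$\cS$-good} for a metric $H$ if $H$ is RC-positive at $x$ or $H(x)\in\cS$. The other points form a compact set $B(H,\cS)$. Thus $H$ is RC-positive if and only if $B(H,\emptyset)=\emptyset$.

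A compact set of good points is the union of a compact set where $H\in\cS$ and a compact set where $H$ is RC-positive. This gives the following stability property.

\begin{enumerate}
\item[(S)] Let $K$ be a compact set of $\cS$-good points for $H$. There is $\eta>0$ such that $x\in K$ is $\cS$-good for every metric $H'$ that satisfies, at $x$,
\[
H'\ge(1-\eta)H,\qquad R^{H'}(u,v)\ge R^H(u,v)-\eta|u|^2H[v]\quad\text{for all }u,v.
\]
\end{enumerate}

We first confine the bad set to a neighborhood of a fine lattice. Write $\Gamma=\mathbb Z[\sqrt{-1}]^m\subset\C^m$.

\begin{lemma}\label{lattice}
Let $O\supset B(H,\cS)$ be open, let $p:O\to\C^m$ be a holomorphic submersion with $m\ge1$, and let $0<c<\frac12$. There are a compact set $K\subset O$ and metrics $H_d\le H$, $d>0$, equal to $H$ outside $K$ and converging uniformly to $H$ as $d\to0$, such that for small $d$
\[
B(H_d,\cS)\subset\{x\in K:\dist(p(x),d\Gamma)<cd\}.
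\]
\end{lemma}

\begin{proof}
Take a cutoff $\chi$ with support $K\subset O$, equal to $1$ on an open set $N\supset B(H,\cS)$. Take a Morse function on $\C^m/\Gamma$ and move its critical points close to $0$ by a diffeomorphism. This gives a periodic function $\rho\ge0$ with no critical point at distance $\ge c$ from $\Gamma$. Put
\[
f=d^2\chi\,e^{A\rho(p/d)},\qquad H_d=e^{-f}H.
\]
We choose $A$ first and then let $d\to0$. With $t=\chi Ae^{A\rho(p/d)}$, $|u|=1$ and $u'=dp(u)$, we have
\[
\lev f=t\big(A|\partial_{u'}\rho|^2+\partial_{u'}\partial_{\bar u'}\rho\big)+O(d).
\]
Let $C$ bound $|\partial_{u'}\partial_{\bar u'}\rho|$. Let $\eta$ be given by (S) for $X\setminus N$, and put $t_0=\eta/(2C)$.

Consider $x\in K$ with $\dist(p(x),d\Gamma)\ge cd$. There is a unit vector $u$ with $|\partial_{u'}\rho|$ bounded below, independently of $x$, $A$ and $d$. If $t\ge t_0$, then \eqref{conf} gives $R^{H_d}(u,v)>0$ for all $v\neq0$, provided $A$ is large and $d$ is small. If $t<t_0\le A$, then $\chi(x)<1$, so $x\notin N$. In that case $\lev f\ge-\eta/2-O(d)$ in every unit direction, and $x$ is good by (S). Points outside $K$ remain good.
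\end{proof}

The following proposition is the main construction.

\begin{proposition}\label{tubes}
Let $n\ge3$. Let $(\Omega,p,g)$ be a patch, $\cS$ an upper set, and $H$ a metric on $E$. Assume:
\begin{enumerate}
\item[(a)] $B(H,\cS)\subset\{x\in\Omega:g(x)<H(x)\}$;
\item[(b)] if $x\in\partial\Omega$, or if $x\in\overline\Omega$ and $g$ is not $p$-positive at $x$, then $g(x)\in\cS$ or $H(x)<g(x)$.
\end{enumerate}
Let $W$ be a metric with $H<W$ on $X$ and $g<W$ on $\overline\Omega$. Let $P\subset X$ be compact, with $H<g$ on $P\cap\overline\Omega$. Then there is a metric $H'<W$ with $H'=H$ on $P$ and $B(H',\cS)=\emptyset$.
\end{proposition}

\begin{proof}
\emph{Step 1: reductions.} The points of $\partial\Omega$ where $H<g$ fails form a compact subset of $\{g\in\cS\}$. Take a cutoff $\chi$ equal to $1$ on this set and supported in $\{g\in\cS\}$. Replace $g$ by $(1-\chi)g+\chi(1-\varepsilon)W$ with $\varepsilon$ small. This only increases $g$. By (a), the support of $\chi$ misses $B(H,\cS)$. So all hypotheses persist, and now $H<g$ on $\partial\Omega$.

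Enlarge $P$ by adding $\partial\Omega$ and the compact set of points of $\overline\Omega$ where $g$ is neither $p$-positive nor in $\cS$. We still have $H<g$ on $P\cap\overline\Omega$. Moreover, (b) now holds for every metric equal to $H$ on $P$.

Cover $p(\overline\Omega)$ by charts $Y_1,\dots,Y_m$, and put
\[
\cU_i=\{h\in\cH_x:x\in\Omega,\ p(x)\in Y_i,\ h>g(x)\}.
\]
By (a), $B(H,\cS\cup\cU_1\cup\dots\cup\cU_m)=\emptyset$. We remove the $\cU_i$ one at a time, with $\cS\cup\bigcup_{j>i}\cU_j$ in place of $\cS$ at the $i$th stage. It therefore suffices to treat the case where $p(B(H,\cS))$ lies in one chart $Y\subset\C^{n-1}$.

Choose an open set $O$ with
\[
B(H,\cS)\subset O\Subset\{x\in\Omega:p(x)\in Y,\ g(x)<H(x)\}.
\]
The open sets $\{g<H\}$ and $\{H<g\}$ are disjoint. So there is a smooth $\tau:X\to[-3,3]$ with $\tau=-3$ on $\overline O$ and $\tau=3$ on $P\cap\overline\Omega$, such that on $\overline\Omega$
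\[
\tau<0\ \Rightarrow\ g<H,\qquad\tau>0\ \Rightarrow\ H<g.
\]
Fix $W'=(1-\varepsilon')W$ with $H,g<W'$. Take a smooth $\alpha:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,0]$, is positive on $(-\infty,1)$, and vanishes on $[1,\infty)$. Put
\[
G=g+\alpha(\tau)(W'-g).
\]
Then $H<G\le W'$ on $\overline\Omega$.

For small $d$ and each $\mu\in d\Gamma$ within $d/2$ of $p(\overline O)$, put $w=(p-\mu)/d$. We call $\{x\in\overline\Omega:|w|<\frac12\}$ a \emph{tube}. The tubes are disjoint, and we make the same construction in each.

\emph{Step 2: raising the metric to $G$ in the tubes.} Let $N$ be a smooth complement to $\ker dp$ in $T^{1,0}X$. Choose $C_0$ such that $\lev H\le C_0H$ and $\lev G\le C_0G$ on the tubes, for all $u\in N$ with $|dp(u)|=1$. It can be chosen independently of $d$. Let $\eta$ be given by (S) for $H$ on $X\setminus O$. Put
\[
b(w)=\varepsilon\chi_0(w)\log(|w|^2+c^2),\qquad0<c<\tfrac14,
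\]
where $\chi_0$ is a cutoff supported in $|w|<\frac12$ and equal to $1$ on $|w|\le\frac14$.

The Levi form of $b$ is at least $-O(\varepsilon)$ everywhere, uniformly in $c$. It is at least $\varepsilon/(4c^2)$ on $|w|\le c$. Fix $\varepsilon$ so that $d^2\lev(b(w))\ge-\eta|u|^2/2$ for all $u\in T^{1,0}X$. Then fix $c$ with $\varepsilon/(4c^2)>C_0$.

Choose three more smooth functions of one variable:
\begin{itemize}
\item a cutoff $\chi_1$ supported in $(-3,3)$ and equal to $1$ near $[-\frac52,\frac52]$;
\item a function $a\le c^2/2$, equal to $c^2/2$ on $[-2,2]$ and negative outside $(-\frac52,\frac52)$;
\item a nondecreasing $\beta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[c^2/4,\infty)$.
\end{itemize}
Let $H_d$ be given by Lemma \ref{lattice} for $O$, $p$ and $c/4$. Define $\widehat H=H_d$ outside the tubes, and in each tube put
\[
\widehat H=e^{-d^2\chi_1(\tau)b(w)}\big((1-\sigma)H_d+\sigma G\big),\qquad\sigma=\beta(s),\quad s=a(\tau)-|w|^2.
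\]
This modification of $H_d$ has compact support in $\Omega\cap\{|\tau|<3\}$, where $H_d=H$. We claim that for small $d$
\begin{equation}\label{badhat}
B(\widehat H,\cS)\subset\{\tau=-3,\ |w|<c/4\}.
\end{equation}
By Lemma \ref{lattice}, we need only check the points in the support of the modification.

Suppose $|w|>c$ or $|\tau|>\frac52$. Then $\sigma=0$ nearby, and the Levi form of the exponent $d^2\chi_1(\tau)b(w)$ is at least $-\eta/2-O(d)$. So the point is good by (S).

Suppose $|w|\le c$ and $|\tau|\le\frac52$. Since $N$ has rank $n-1\ge2$, there is $u\in N$ with $|dp(u)|=1$ and $\partial_us=0$. For this $u$,
\[
\partial_u\sigma=0,\qquad\lev\sigma=\beta'(s)\big(O(1)-d^{-2}\big)\le0.
\]
Put $H_\sigma=(1-\sigma)H+\sigma G$. Since $G>H$,
\[
\lev H_\sigma=(1-\sigma)\lev H+\sigma\lev G+(\lev\sigma)(G-H)\le C_0H_\sigma.
\]
By \eqref{curv}, \eqref{conf} and the choice of $c$, we get $R^{\widehat H}(u,v)>0$ for all $v\ne0$. This proves \eqref{badhat}.

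\emph{Step 3: lowering the metric to $g$ in the cores.} The \emph{core} of a tube is the compact set $T=\{|w|\le c/2,\ \tau\le2\}\subset\Omega$. On it put
\[
\tilde g=e^{-d^2b(w)}g,\qquad D=\widehat H-\tilde g.
\]
Now fix $d$ so small that \eqref{badhat} and the following statements hold.
\begin{itemize}
\item $\widehat H<W$.
\item $D>0$ on $T\cap\{\tau\le-2\}$. This is possible because $\widehat H\ge(1-o(1))H$, and $H>g$ on the compact set $\overline\Omega\cap\{\tau\le-2\}$.
\item At each point of $T$, $\tilde g$ is $p$-positive or lies in $\cS$. This is possible because $g\in\cS$ on the compact subset of $\overline\Omega\cap\{\tau\le2\}$ where $g$ is not $p$-positive, and the factor $e^{-d^2b(w)}$ tends to $1$ and is constant on the fibers of $p$.
\end{itemize}
On $T\cap\{|\tau|\le2\}$ we have $\sigma=1$, so $D=\alpha(\tau)e^{-d^2b(w)}(W'-g)$. Hence, on $T$, the form $D$ is positive definite where $\tau<1$ and zero where $\tau\ge1$.

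On the compact set $T'=T\cap\{\tilde g\notin\cS\}$, the metric $\tilde g$ is $p$-positive. So there is $\kappa\in(0,1)$ such that, for every constant $e\in[0,1]$,
\begin{equation}\label{kappa}
\tilde g+eD\text{ is $p$-positive at }x\in T'\text{ whenever }e\le\kappa\text{ or }\tau(x)\ge1-\kappa.
\end{equation}
Take a smooth nondecreasing $\gamma$ with $\gamma(t)=e^t$ for $e^t\le1-\kappa/2$ and $\gamma(t)=1$ for $t\ge0$. Take a cutoff $\chi_2(w)$ supported in $|w|<c/2$ and equal to $1$ near $|w|^2\le3c^2/16$. For large $A$, put
\[
H'=\widehat H-\theta D\ \text{ on }T,\qquad\theta=\chi_2(w)\gamma(Aq),\quad q=c^2/8-|w|^2,
\]
and $H'=\widehat H$ outside the cores. This is a smooth metric. It satisfies $H'\le\widehat H<W$, and it equals $H$ on $P$. By \eqref{badhat}, it remains to show that every $x\in T$ is good for $H'$.

Since $H'\ge\tilde g$, we may assume $x\in T'$. The function $\theta$ is constant on the fibers of $p$. So in the fiber direction, $H'$ has the same curvature at $x$ as $\tilde g+eD$ with the constant $e=1-\theta(x)$. By \eqref{kappa}, we may assume $\theta(x)<1-\kappa$ and $\tau(x)<1-\kappa$.

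Then $x$ lies in the compact set $T''=T\cap\{q\le0,\ \tau\le1-\kappa\}$. On $T''$, both $D$ and $|\partial q|$ have positive lower bounds, and all points are good for $\widehat H$. Where $|w|^2\ge3c^2/16$, we have $\theta\to0$ in $C^2$ as $A\to\infty$, and (S) applies. Otherwise $\theta=e^{Aq}$ near $x$. With $t=Ae^{Aq(x)}$ and $|u|=1$, we then have at $x$
\[
-\lev H'=-\lev\widehat H+tA|\partial_uq|^2D+O(t),
\]
with constants independent of $A$.

If $t\le A^{-1/2}$, then $H'-\widehat H$ and its first derivatives are $O(A^{-1/2})$ at $x$. So \eqref{curv} gives $R^{H'}\ge R^{\widehat H}-O(A^{-1/2})$, and (S) applies for large $A$. If $t>A^{-1/2}$, choose $u$ maximizing $|\partial_uq|$. Then \eqref{curv} gives $R^{H'}(u,v)\ge t(A/C-C)-C$ for all $H_0$-unit vectors $v$, with $C$ independent of $A$. This is positive for large $A$.
\end{proof}

\subsection{Removable sets of Hermitian forms}

In this subsection $n\ge3$. We fix an RC-positive Finsler metric $F$, together with $\delta$ and the patches of Lemma \ref{local}. Put $\cF_c=\{h\in\cH:h>cF\}$ and $\cF=\cF_1$.

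\begin{definition}\label{removable}
An upper set $\cU$ is \emph{removable} if there is a constant $C$ with the following property. Let $\cS\supset\cF$ be an upper set and $M\ge C$. Let $H<MH_0$ be a metric with $B(H,\cS\cup\cU)=\emptyset$, and let $P$ be a compact set on which $H<F/2$. Then there is a metric $H'<MH_0$ with $H'=H$ on $P$ and $B(H',\cS)=\emptyset$.
\end{definition}

An upper subset of a removable set is removable. So is a finite union of removable sets, since we can remove them in turn. Let $\cR$ be the union of all removable sets. It is an upper set, and each compact subset of $\cR$ lies in a removable set.

By Proposition \ref{tubes} and Lemma \ref{local}(i), the sets $\{h\in\cH_x:x\in\Omega_j,\ h>g_j(x)\}$ are removable. A form close to $F$ need not dominate any single $g_j$, because different vectors require different patches. The next lemma deals with this.

\begin{lemma}\label{hub}
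Let $h\in\cH_{x_0}$ with $h>F/2$. Let $\Phi(z)=\sum_{j,k=1}^nz_j\bar z_k\Phi_{jk}$ be a Hermitian form on $E_{x_0}$ for each $z\in\C^n$. Suppose that $\Phi(z)\in\cR$ whenever $|z|=1$, and that
\[
\min_{|z|=1}\Phi(z)[v]<h[v]\qquad\text{for every }v\ne0.
\]
Then $h\in\cR$.
\end{lemma}

\begin{proof}
Trivialize $E$ near $x_0$, and regard forms on $E_{x_0}$ as constant forms. Choose multiples $h_1<h_2<h$ of $h$, so close to $h$ that $h_2>F/2$ at $x_0$ and the displayed inequality holds for $h_1$. Put $Q(z)=\Phi(z)-|z|^2h_1$. Let $\cV$ be a removable set containing all $\Phi(z)$, $|z|=1$.

Choose $\gamma\in(0,\frac12)$ and a small coordinate ball $O\ni x_0$ such that, over all of $O$, we have $h_2>F/2$ and $\Phi(z)-2\gamma h_1\in\cV$ for $|z|=1$. We will show that
\[
\cU=\{h'\in\cH_x:x\in O,\ h'>h_2\}
\]
is removable. This suffices, since $h\in\cU$.

We first build a model on $\C^n$. Write $t=\log|z|^2$ and $\hat z=z/|z|$. For $\kappa\in(0,1)$, put
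\[
g_0=h_1+\kappa Q(z),\qquad g=h_1+\kappa(1+t)Q(\hat z)-\gamma(e^{\kappa t}-1)h_1.
\]
Then
\[
g_0-g=\kappa(e^t-1-t)Q(\hat z)+\gamma(e^{\kappa t}-1)h_1.
\]
The first term is $O(\kappa t^2)$ for $|t|\le 1$. The coefficient of $h_1$ in the second has the sign of $t$ and modulus at least $\gamma\kappa|t|/2$. So there is $t_0\in(0,\frac12)$, independent of $\kappa$, with
\begin{equation}\label{cross}
g_0<g\ \text{ at }t=-t_0,\qquad g<g_0\ \text{ for }t_0\le t\le2t_0.
\end{equation}
Fix $\kappa$ so small that $0<g_0<h_2$ for $t\le2t_0$, and that $t_1=1/\kappa-1>2t_0$.

For each $v\ne0$ there is $u$ with $Q(u)[v]<0$. So $g_0$ is RC-positive on $\{t\le 2t_0\}$, by \eqref{curv}. On the shell $-t_0\le t\le t_1$ we have $s=\kappa(1+t)\in[0,1]$ and
\[
g\ge(1-s)(1-2\gamma)h_1+s\big(\Phi(\hat z)-2\gamma h_1\big)>0.
\]
In particular $g\in\cV$ at $t=t_1$. Along each punctured line through the origin, $Q(\hat z)$ is constant, $t$ is harmonic, and $e^{\kappa t}$ is strictly subharmonic. Hence $g$ is $p$-positive for $p(z)=[z]\in\PP^{n-1}$. Let $C$ be at least the constant of $\cV$, and so large that all values of $g$ on the shell are less than $CH_0$ over all of $O$.

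Now let $\cS,M,H,P$ be as in Definition \ref{removable}. The set $B(H,\cS)$ lies in $O'=\{x\in O:H(x)>h_2\}$, and $O'$ is disjoint from $P$. Apply Lemma \ref{lattice} to $O'$, the coordinate map $\zeta:O'\to\C^n$, and $c=e^{-t_1/2}/4$. For small $d$, the balls $|\zeta-\mu|<d/2$, $\mu\in d\Gamma$, that meet $K$ lie in a fixed compact subset of $O'$, on which $H_d>h_2$.

In each of these balls put $z=(\zeta-\mu)/(cd)$. Then $B(H_d,\cS)\subset\{t<0\}$, and $\{t\le t_1\}$ is the concentric ball of radius $d/4$. Take a cutoff $\chi$ supported in $\{t<2t_0\}$ and equal to $1$ near $\{t\le t_0\}$. Put
\[
\widetilde H=\chi g_0+(1-\chi)H_d.
\]
Then $\widetilde H\le H_d<MH_0$, and $\widetilde H\ge g_0$ on $\{t\le2t_0\}$. Also $B(\widetilde H,\cS)\subset\{t_0<t<2t_0\}$.

Let $\Omega$ be the union of the shells $\{-t_0<t<t_1\}$. We apply Proposition \ref{tubes} to $(\Omega,p,g)$, $\widetilde H$ and $\cS\cup\cV$, with $W=MH_0$. Condition (a) follows from \eqref{cross}. Condition (b) follows from \eqref{cross} on the inner spheres, and from $g\in\cV$ on the outer ones. We obtain a metric less than $MH_0$, equal to $H$ on $P$, for which every point is $(\cS\cup\cV)$-good. Removing $\cV$ finishes the proof.
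\end{proof}

\begin{lemma}\label{flag}
Every $h\in\cH$ with $h\ge(1-3\delta)F$ belongs to $\cR$.
\end{lemma}

\begin{proof}
Let $h\in\cH_x$. We prove by induction on $\dim V$ that for every nonzero subspace $V\subset E_x$ there is $g\in\cR\cap\cH_x$ with $g<h$ on $V$. The case $V=E_x$ is the lemma. If $\dim V=1$, take a slight enlargement of the form $g_j(x)$ given by Lemma \ref{local}(ii).

Let $\dim V\ge2$. Norms and orthogonal complements will refer to $h$. Choose a plane $\Pi\subset V$, and let $V_0$ be its complement in $V$. Let $(v_1,v_2)$ be orthonormal coordinates of the $\Pi$-component of $v\in E_x$, and let $v^\perp$ be its $V^\perp$-component. For a line $\ell\subset\Pi$, let $v_\ell$ be the component of $v$ in the complement of $\ell$ in $\Pi$.

By induction, some $g_\ell\in\cR$ is less than $h$ on $V_0\oplus\ell$. Therefore, for small $\varepsilon>0$ and large $A$,
\[
g_\ell[v]<h_\ell[v]:=(1-2\varepsilon)|v|^2+A|v^\perp|^2+A|v_\ell|^2\qquad(v\in E_x\setminus0).
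\]
The same $g_\ell$ works for nearby lines. By compactness of $\PP(\Pi)$, one choice of $\varepsilon$ and $A$ gives $h_\ell\in\cR$ for all $\ell$. We may also assume $(1-\varepsilon)h>F/2$. Put
\[
\Phi(z)[v]=|z|^2\big((1-2\varepsilon)|v|^2+A|v^\perp|^2\big)+A|z_1v_2-z_2v_1|^2+A(|v_1|^2+|v_2|^2)\sum_{j\ge3}|z_j|^2.
\]
If $|z|=1$ and $\ell$ contains $(z_1,z_2)$, then $\Phi(z)\ge h_\ell$, so $\Phi(z)\in\cR$. Given $v$, choose a unit vector $z=(z_1,z_2,0,\dots,0)$ with $z_1v_2=z_2v_1$. Then
\[
\Phi(z)[v]<g[v]:=(1-\varepsilon)|v|^2+A|v^\perp|^2.
\]
Lemma \ref{hub} gives $g\in\cR$, and $g<h$ on $V$.
\end{proof}

\begin{proposition}\label{gain}
The set $\cF_{1-\delta}$ is removable.
\end{proposition}

\begin{proof}
Choose $\eta\in(0,1)$ such that $(1-\delta)F(v-w)\ge(1-2\delta)F(v)$ whenever $H_0[v]=1$ and $H_0[w]\le\eta$. Choose $C$ with $F\le C\eta H_0$. By Lemma \ref{flag}, the compact set
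\[
\mathcal K=\{h\in\cH:(1-2\delta)F\le h\le CH_0\}
\]
lies in a removable set $\cU$. For $h\in\cF_{1-\delta}$, consider the Hermitian form
\[
h'[v]=\min_w\big(h[v-w]+CH_0[w]\big).
\]
Clearly $h'\le h$ and $h'\le CH_0$. Treating the cases $H_0[w]\le\eta H_0[v]$ and $H_0[w]>\eta H_0[v]$ separately, we get $h'\ge(1-2\delta)F$. So $h'\in\mathcal K$, and hence $h\in\cU$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (1)$\Rightarrow$(2) is \cite[Proposition 4.1]{Y18}, and (2)$\Rightarrow$(3) is Lemma \ref{morse}. For projective $X$, (1)$\Rightarrow$(4) is \cite[Theorem 4.5]{Y18}. If $X$ is projective and (3) fails, there is a line bundle $L'$ on $\PP(E)$ such that $O_{\PP(E)}(k)\otimes L'$ has a nonzero section for every $k\geq 1$; see \cite{BDPP}. Since $L'$ is the product of some $O_{\PP(E)}(m)$ and a line bundle from $X$, condition (4) fails. None of this uses $n\ne2$. It remains to prove (3)$\Rightarrow$(1).

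Let $n=1$. If $E$ is not ample, then by \cite{H} it has a semistable quotient bundle $Q$ of degree at most $0$. Then $O_{\PP(Q)}(1)$ is nef, hence pseudoeffective. Composing a function \eqref{psh} on $Q$ with $E\to Q$ contradicts (3). So $E$ is ample, and therefore Griffiths positive by \cite{U,CF}.

From now on let $n\ge3$, and let $F$ be an RC-positive Finsler metric.

\emph{Step 1: the initial metric.} Choose a metric $H_1$ that is Griffiths positive on a coordinate ball $U=\{|z|<1\}$, and scale it so that $H_1>F$ on $X$. Let $\chi$ be a cutoff supported in $|z|<\frac12$ and equal to $1$ near $0$. For $0<c<\frac12$, the function
\[
f=-\varepsilon\chi\log(|z|^2+c^2)
\]
satisfies $\ddb f\le O(\varepsilon)\,\omega$, uniformly in $c$. Fix $\varepsilon$ so that $e^fF$ is an RC-positive Finsler metric for all these $c$. Then take $c$ so small that $H_1<e^fF/2$ at $z=0$.

Replace $F$ by $e^fF$, and use the notation of Section 2.3 for this new $F$. We have $B(H_1,\cF)=\emptyset$, because $F$ has not changed outside $U$. Also $H_1<F/2$ on a small closed ball $P$.

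\emph{Step 2: iteration.} Fix $M$ at least the constant of the removable set $\cF_{1-\delta}$, and such that $H_1<MH_0$. Suppose that
\begin{equation}\label{iterate}
B(H_N,\cF)=\emptyset,\qquad H_N<MH_0,\qquad H_N=(1-\delta)^{N-1}H_1\ \text{ on }P.
\end{equation}
Then $B((1-\delta)H_N,\cF_{1-\delta})=\emptyset$. Proposition \ref{gain}, applied to $(1-\delta)H_N$ with $\cS=\cF$, gives a metric $H_{N+1}$ satisfying \eqref{iterate} for $N+1$. So \eqref{iterate} can be achieved for every $N$, with the same $M$ and $P$.

\emph{Step 3: patches through $P$.} Given $x\in X$, join an interior point of $P$ to $x$ by an embedded real-analytic arc. Complexifying the arc gives an embedded holomorphic disc through both points. By Royden's theorem \cite{R}, after slightly shrinking the disc, the embedding extends to an open embedding of its product with a polydisc.

We thus get coordinates $(z_1,z')$ near the closure of a domain $\Omega=\{|z_1|<1,\ |z'|<1\}$, and numbers $r_0,r_1\in(0,1)$, such that
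\[
\{|z_1|\le r_0,\ |z'|\le1\}\subset P,\qquad x\in\Omega':=\{|z_1|<r_1,\ |z'|<\tfrac12\}.
\]
Take a smooth function $\varphi(z_1)$ that is negative on $|z_1|<1$ and equals $1-|z_1|^{-2}$ for $|z_1|\ge r_0$. Take a smooth function $\varphi'(z')\ge0$ that vanishes for $|z'|\le\frac12$ and is at least $\max_{|z_1|\le1}|\varphi|$ for $|z'|=1$. Given $M'>0$, put $p=z'$ and
\[
g=2M'e^{A(\varphi+\varphi')}H_0.
\]
Then $g>M'H_0$ on $\partial\Omega$. For large $A$, we have $g<F$ on $\Omega'$. For large $A$, the metric $g$ is also $p$-positive on $\overline\Omega\setminus P$, since $\varphi_{z_1\bar z_1}=-|z_1|^{-4}$ there.

Choose finitely many of these domains, $\Omega_1,\dots,\Omega_m$, such that the $\Omega_i'$ cover $X$. Put $M_1=M$. Successively construct $g_i$ on $\Omega_i$ with $M'=M_i$, and choose $M_{i+1}>M_i$ with $g_i<M_{i+1}H_0$ on $\overline\Omega_i$. None of these choices depends on $N$.

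\emph{Step 4: conclusion.} Take $N$ so large that $H_N<g_i$ on $P\cap\overline\Omega_i$ for all $i$. Put $\cU_i=\{h\in\cH_x:x\in\Omega_i,\ h>g_i(x)\}$. Then $\cF\subset\cU_1\cup\dots\cup\cU_m$. So for $i=1$ the metric $H=H_N$ satisfies
\[
B(H,\cU_i\cup\dots\cup\cU_m)=\emptyset,\qquad H<M_iH_0,\qquad H=H_N\ \text{ on }P.
\]
Given these properties for some $i\le m$, apply Proposition \ref{tubes} to the $i$th patch, with $\cS=\bigcup_{j>i}\cU_j$ and $W=M_{i+1}H_0$. Condition (a) is clear. Condition (b) holds because $H<g_i$ on $\partial\Omega_i$ and on $P\cap\overline\Omega_i$. The resulting metric has the same properties for $i+1$. After $m$ steps we reach a metric $H$ with $B(H,\emptyset)=\emptyset$, that is, an RC-positive metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CY}]
By the Beauville--Bogomolov decomposition \cite{Be}, a finite \'etale cover of $X$ is a product of a torus and simply connected factors with holonomy $SU(n_i)$, $n_i\ge2$, or $Sp(m_j)$. The torus is trivial if and only if $\pi_1(X)$ is finite.

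If $\pi_1(X)$ is infinite, the cover has a nonzero holomorphic $1$-form $\xi$. Then $\log|\xi(v)|^2$ is a function \eqref{psh} on its tangent bundle, which is therefore not RC-positive. RC-positive metrics pull back under \'etale maps, so $T^{1,0}X$ is not RC-positive.

Suppose $\pi_1(X)$ is finite. Then $n\ge2$ and the Ricci-flat metric $h$ is not flat. For $n=2$ the conclusion is the main theorem of \cite{CW}.

Let $n\ge3$. The mean curvature of $h$ with respect to its own K\"ahler form is zero. Suppose $\langle R^hv',v'\rangle_h=0$ for all parallel transports $v'$ of some $v\ne0$. By the Ambrose--Singer theorem, $\langle Av,v\rangle_h=0$ for every $A$ in the holonomy algebra. Now $v$ has a nonzero component $v_i$ in some factor. The corresponding summand $\mathfrak{su}(n_i)$ or $\mathfrak{sp}(m_i)$ contains an element $A$ with $Av_i=\sqrt{-1}\,v_i$. For this element $\langle Av,v\rangle_h\ne0$, a contradiction. So Lemma \ref{holonomy} applies, and Theorem \ref{main} shows that $T^{1,0}X$ is RC-positive.
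\end{proof}

\begin{proof}[Proof of Corollary \ref{pull}]
By Theorem \ref{main}, it suffices to show that $E$ carries a function \eqref{psh} if and only if $f^*E$ does. Such a function on $E$ pulls back to one on $f^*E$.

Conversely, given $\psi$ on $f^*E$, put $\psi'(x,v)=\max_{y\in f^{-1}(x)}\psi(y,v)$. Over the regular values of $f$, this function is upper semicontinuous by properness. It satisfies the submean inequality there, because $f$ has a local section through every point of the fiber. It is locally bounded above on $E\setminus0$, so it extends plurisubharmonically across the fibers over the critical values. The extension satisfies \eqref{psh} and is not identically $-\infty$.
\end{proof}

\end{document}
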